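# Oohama's bounds for distributed Gaussian source coding from the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oohama (2009) gave explicit inner and outer bounds on the rate region for distributed coding of a remote Gaussian vector under a covariance constraint. The known proofs of the outer bound rest on the entropy power inequality or on Stam's inequality for Fisher information. We give a short proof that invokes neither. We split a Gaussian vector into exchangeable pieces that are independent given the Gaussian test channel, and apply the chain rule. This shows that no code reveals more about any linear function of the source than the matching test channel does. The rate constraints and the covariance constraint are special cases.

## 1. The theorem

Logarithms are natural, $|\cdot|$ is the determinant, $x^+=\max(x,0)$, and $\Lambda=\{1,\dots,L\}$. Let $X\sim N(0,\Sigma)$ in $\mathbb R^K$ with $\Sigma\succ0$, and let
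$$Y_i=a_i^\top X+N_i,\qquad N_i\sim N(0,\sigma_i^2),\quad \sigma_i^2>0,\quad i\in\Lambda .$$
Here $X,N_1,\dots,N_L$ are independent, and $K$, $L$ and the vectors $a_i$ are arbitrary.

A code of length $n$ acts on $n$ independent copies of this model. Encoder $i$ maps $(Y_i(1),\dots,Y_i(n))$ to a message $W_i$ in a finite set of size $\exp(nR_i^{(n)})$. The decoder computes $\hat X(1),\dots,\hat X(n)$ from the messages. Its error matrix is
$$D_n=\frac1n\sum_{t=1}^n\mathbb E\,(X(t)-\hat X(t))(X(t)-\hat X(t))^\top .$$
Fix a distortion matrix $\Sigma_d$. The rate region $\mathcal R$ consists of all $(R_1,\dots,R_L)$ for which some sequence of codes has $\limsup R_i^{(n)}\le R_i$ for all $i$ and $\limsup D_n\preceq\Sigma_d$. The last condition means $\limsup b^\top D_nb\le b^\top\Sigma_db$ for every $b\in\mathbb R^K$.

For $r\in[0,\infty)^L$ and $S\subseteq\Lambda$ put
$$u_i=\frac{1-e^{-2r_i}}{\sigma_i^2},\qquad M_S=M_S(r)=\Sigma^{-1}+\sum_{i\in S}u_i\,a_ia_i^\top .$$
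Call $r$ *feasible* if $M_\Lambda^{-1}\preceq\Sigma_d$. Define three regions.

* $\mathcal R^{\rm in}$ is the convex hull of the rate vectors that satisfy, for some feasible $r$ and all $S$,
$$\sum_{i\in S}R_i\ge\sum_{i\in S}r_i+\frac12\log\frac{|M_\Lambda|}{|M_{S^c}|}.$$
* $\mathcal R^{\rm out}$ is the set of rate vectors that satisfy, for some feasible $r$ and all $S$,
$$\sum_{i\in S}R_i\ge\Big[\sum_{i\in S}r_i+\frac12\log\frac1{|\Sigma_d|\,|M_{S^c}|}\Big]^+ .$$
* The Gaussian Berger–Tung region $\hat{\mathcal R}^{\rm in}$ is the convex hull of the rate vectors that satisfy $\sum_{i\in S}R_i\ge I(Y_S;U_S\mid U_{S^c})$ for some admissible $U=(U_1,\dots,U_L)$ and all $S$. Admissible means that $(X,Y,U)$ is Gaussian, that the Markov chains $U\to Y\to X$ and $U_S\to Y_S\to X\to Y_{S^c}\to U_{S^c}$ hold for all $S$, and that some linear estimate of $X$ from $U$ has error covariance $\preceq\Sigma_d$.

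**Theorem 1** (Oohama [1, Theorem 3]). *For every $\Sigma_d\succ\operatorname{Cov}(X\mid Y)$,*
$$\mathcal R^{\rm in}\subseteq\hat{\mathcal R}^{\rm in}\subseteq\mathcal R\subseteq\mathcal R^{\rm out}.$$

The middle inclusion is the classical coding theorem of Berger and Tung [3]. We quote it, exactly as [1] does. The first inclusion is a short computation. The substance of the theorem is the converse $\mathcal R\subseteq\mathcal R^{\rm out}$.

## 2. Previous proofs and what is new

I know of two routes to the converse.

**Entropy power.** Oohama [1, 2] extends the converse for the scalar CEO problem [4, 5]. He rotates the source and derives a regression identity for each coordinate. He then applies the conditional entropy power inequality (EPI) once with a Gaussian summand and $L-1$ times with two non-Gaussian summands. A separate variational argument bounds the same conditional entropies from above. This takes Lemmas 6–12 and both appendices of [1].

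**Fisher information.** Ekrem and Ulukus [6] and Wang and Chen [7] use Fisher information, and also treat vector observations. The most compact version of this route that I know is that of Uğur, Estella Aguerri and Zaidi [8], written for logarithmic loss. It needs three ingredients:

1. a single-letter outer bound such as [9];
2. an identity, of de Bruijn type, between conditional Fisher information and minimum mean square error matrices;
3. the matrix form of Stam's inequality, $h\ge\frac12\log|2\pi e\,J^{-1}|$.

The covariance constraint then comes from the Cramér–Rao inequality.

Two other short arguments cover less or assume more. Wang, Chen and Wu [10] avoid the EPI for the sum rate, but their method does not directly give the whole region, even for $K=1$ (see [2, §II-B]). Courtade [11] gives a short converse for the two-encoder direct problem, starting from a strengthened EPI.

**What is new** is the proof of the converse. It uses only the chain rule, the fact that conditioning reduces entropy, the standard formulas for Gaussian vectors, and the Gaussian maximum-entropy bound. It has no single-letterization, no Fisher information, and no differentiation or transport of densities. The earlier proofs import the EPI or Stam's inequality and build on it. Here the entire argument is one splitting lemma, proved from scratch and applied twice. I claim no new rate region, and, like [1], I treat scalar observations.

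**Credit.** The parameters $r_i$ and the rate decomposition in Section 6 come from [1, 4, 5]. The monotonicity used in Lemma 2 is the argument behind Han's inequality [12]. Kamath and Nair [13] used an argument of this kind for strong data processing of i.i.d. sums. Our pieces are rescaled increments of a Brownian bridge, a discrete relative of the Föllmer process used by Lehec [14]. As statements, Lemma 2 is a linearized EPI with one Gaussian summand (compare Lieb [15]), and Lemma 3 is a form of Oohama's one-helper inequality [16]. The contribution is that both follow from the chain rule, and that the same splitting reduces $L$ encoders to one.

## 3. Conventions, the test channel, and the inner bound

Fix $n$. From now on $X$, $Y_i$ and all other Gaussian variables denote *blocks* of $n$ letters. Blocks are *jointly Gaussian* if their tuples of letters are i.i.d. centered Gaussian vectors, possibly degenerate. Linear maps act letter by letter. Covariances refer to one letter, while entropies and informations refer to whole blocks. A *fresh* block is a Gaussian block independent of everything introduced before it.

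We use two standard formulas. Let $T,C$ be jointly Gaussian with $F=\operatorname{Cov}(T\mid C)$. Let $Z$ be $AT$ plus Gaussian noise of covariance $\Omega\succ0$, independent of $(T,C)$. Then
$$I(T;Z\mid C)=\tfrac n2\log|I+FA^\top\Omega^{-1}A|,\qquad \operatorname{Cov}(T\mid C,Z)^{-1}=F^{-1}+A^\top\Omega^{-1}A, \tag{1}$$
where the second formula assumes $F\succ0$.

Given $r$, define the *test channel*
$$U_i=\sqrt{s_i}\,Y_i+V_i,\qquad s_i=(e^{2r_i}-1)/\sigma_i^2,$$
with fresh blocks $V_i$ of unit variance. Thus $U_i$ is $\sqrt{s_i}\,a_i^\top X$ plus independent noise of variance $1+s_i\sigma_i^2=e^{2r_i}$. Since $s_ie^{-2r_i}=u_i$, formula (1) gives
$$\operatorname{Cov}(X\mid U_S)=M_S^{-1},\qquad I(Y_i;U_i\mid X)=nr_i. \tag{2}$$

**Proof that $\mathcal R^{\rm in}\subseteq\hat{\mathcal R}^{\rm in}$.** Take $n=1$ and $r$ feasible. The test channel satisfies the Markov chains, so it is admissible by (2). The pairs $(Y_i,U_i)$ are independent given $X$, and hence
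$$I(Y_S;U_S\mid U_{S^c})=I(X;U_S\mid U_{S^c})+I(Y_S;U_S\mid X)=\frac12\log\frac{|M_\Lambda|}{|M_{S^c}|}+\sum_{i\in S}r_i .$$
Taking convex hulls gives the inclusion. ∎

## 4. The splitting lemma

Let $T,C,U$ be jointly Gaussian, and let $W$ be any finite-valued random variable. Measure the advantage of $U$ over $W$ by
$$\Delta(T\mid C)=I(T;U\mid C)-I(T;W\mid C).$$
We omit $C$ when it is constant. Like mutual information, $\Delta$ obeys the chain rule in $T$. If $\operatorname{Cov}(T\mid C,U)\succ0$, then
$$\Delta(T\mid C)=h(T\mid C,W)-h(T\mid C,U). \tag{3}$$
Both terms are finite, since $h(T\mid C)$ is finite and $0\le I(T;W\mid C)\le H(W)$.

**Lemma 2 (splitting).** *Suppose $P=\operatorname{Cov}(T\mid C,U)\succ0$. Let $\theta>0$ be rational, and let $G$ be fresh with covariance $P/\theta$. Then*
$$\Delta(T\mid C)\ \ge\ (1+\theta)\,\Delta(T\mid C,\,T+G).$$

*Proof.* Write $\theta=k/(m-k)$ with integers $0<k<m$. Take fresh blocks $G_1,\dots,G_m$, each of covariance $mP$, and let $\bar G_j$ be the average of the first $j$. Put
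$$Z_j=T+G_j-\bar G_m,\qquad Z^j=(Z_1,\dots,Z_j),\qquad \delta_j=\Delta(Z_j\mid C,Z^{j-1}).$$

*Given $(C,U)$, the pieces $Z_j$ are i.i.d.*, because
$$\operatorname{Cov}(Z_j,Z_l\mid C,U)=P+mP\big(\mathbf 1_{j=l}-\tfrac1m\big)=mP\,\mathbf 1_{j=l}.$$
So $h(Z_j\mid Z^{j-1},C,U)$ does not depend on $j$.

*Given $(C,W)$, the pieces are exchangeable*, so
$$h(Z_{j+1}\mid Z^j,C,W)\le h(Z_{j+1}\mid Z^{j-1},C,W)=h(Z_j\mid Z^{j-1},C,W).$$
By (3), these two facts give $\delta_1\ge\delta_2\ge\dots\ge\delta_m$.

The tuple $Z^m$ is obtained from $T$ by adding fresh noise, and its average is $T$. Hence $I(Z^m;U\mid C,Z^j)=I(T;U\mid C,Z^j)$ for $0\le j<m$, and likewise with $W$ in place of $U$. The chain rule now gives
$$\frac{\Delta(T\mid C)}m=\frac{\delta_1+\dots+\delta_m}m\ \ge\ \frac{\delta_{k+1}+\dots+\delta_m}{m-k}=\frac{\Delta(T\mid C,Z^k)}{m-k}.$$

Finally, realize $G$ as $\bar G_k-\bar G_m$, which has covariance $mP(\frac1k-\frac1m)=P/\theta$. Knowing $Z^k$ is the same as knowing its average $T+G$ and the deviations $G_j-\bar G_k$ for $j\le k$. These deviations are uncorrelated with $G$, and hence independent of $(G,T,C,U,W)$. Therefore $\Delta(T\mid C,Z^k)=\Delta(T\mid C,T+G)$. Since $m/(m-k)=1+\theta$, the lemma follows. ∎

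## 5. No code beats its test channel

Fix a code of length $n$. Set
$$r_i=\tfrac1nH(W_i\mid X),$$
and let $s_i,u_i,M_S,U_i$ correspond to this $r$. We first split a single observation $Y_i$.

**Lemma 3 (one encoder).** *If $C$ and $Y_i$ are jointly Gaussian and $v=\operatorname{Var}(Y_i\mid C)\ge\sigma_i^2$, then*
$$H(W_i\mid C)\le\tfrac n2\log(1+s_iv).$$

*Proof.* Given $C$, the block $Y_i$ has law $N(\mu,vI_n)$, where $\mu=\mathbb E[Y_i\mid C]$ has law $N(0,(\operatorname{Var}Y_i-v)I_n)$. Since $W_i$ is a function of $Y_i$, the entropy $H(W_i\mid C)$ depends on $C$ only through $v$. In particular, it equals $H(W_i\mid X)=nr_i$ whenever $v=\sigma_i^2$. This settles that case.

Now let $v>\sigma_i^2$. For $s\ge0$, form $\Delta$ from $W=W_i$ and $U=\sqrt s\,Y_i+V$, with $V$ fresh of unit variance. By (1), $P=\operatorname{Var}(Y_i\mid C,U)=1/(s+1/v)$. Put
$$\theta(s)=\frac{1/\sigma_i^2-1/v}{s+1/v}>0 .$$
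If $G$ is fresh with variance $P/\theta(s)$, then (1) gives $\operatorname{Var}(Y_i\mid C,Y_i+G)=\sigma_i^2$. So whenever $\theta(s)$ is rational, Lemma 2 with $T=Y_i$ reads
$$\tfrac n2\log(1+sv)-H(W_i\mid C)\ \ge\ (1+\theta(s))\Big[\tfrac n2\log(1+s\sigma_i^2)-nr_i\Big].$$
Such $s$ are dense in $[0,\infty)$, and both sides are continuous in $s$. So the inequality holds at $s=s_i$, where the bracket is zero. ∎

Next we split the source. When the source is almost known, the encoders can be treated one at a time with only a second-order loss. Lemma 2 carries this back to the case of no side information.

**Proposition 4 (comparison).** *For every $S\subseteq\Lambda$ and every matrix $B$ with $K$ columns and full row rank,*
$$h(BX\mid W_S)\ \ge\ h(BX\mid U_S)=\tfrac n2\log|2\pi e\,BM_S^{-1}B^\top|.$$

*Proof.* The equality follows from (2). Form $\Delta$ from $W=W_S$ and $U=U_S$. By (3), we must show that $\Delta(BX)\ge0$. Put $Q=\sum_{i\in S}u_ia_ia_i^\top$.

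*Step 1: a second-order bound.* Let $C$ be a linear function of $X$ and a fresh block. Put $F=\operatorname{Cov}(X\mid C)$ and $\tau=\operatorname{tr}(FQ)$. Then $\operatorname{Var}(Y_i\mid C)=\sigma_i^2+a_i^\top Fa_i$. Given $X$, the messages are independent of each other and of $C$. Subadditivity of entropy and Lemma 3 therefore give
$$I(X;W_S\mid C)\le\sum_{i\in S}\big[H(W_i\mid C)-nr_i\big]\le\frac n2\sum_{i\in S}\log(1+u_i\,a_i^\top Fa_i)\le\frac n2\,\tau .$$
The eigenvalues of $FQ$ are nonnegative, so (1) gives
$$I(X;U_S\mid C)=\frac n2\log|I+FQ|\ge\frac n2\log(1+\tau)\ge\frac n2\Big(\tau-\frac{\tau^2}2\Big).$$
Subtracting,
$$\Delta(X\mid C)\ge-n\tau^2/4. \tag{4}$$

*Step 2: splitting.* Put
$$T=BX,\qquad P=BM_S^{-1}B^\top\succ0,\qquad \Gamma=M_S^{-1}B^\top P^{-1},\qquad C_0=X-\Gamma T .$$
(If $B=I$, then $C_0=0$.) Since $\operatorname{Cov}(C_0,T\mid U_S)=M_S^{-1}B^\top-\Gamma P=0$, the blocks $C_0$ and $T$ are independent given $U_S$. Thus $\operatorname{Cov}(T\mid C_0,U_S)=P$. Conditioning on $C_0$ leaves $h(T\mid U_S)$ unchanged and cannot increase $h(T\mid W_S)$, so $\Delta(T)\ge\Delta(T\mid C_0)$.

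Let $\theta$ be a positive integer, let $G$ be fresh with covariance $P/\theta$, and put $C=(C_0,T+G)$. Given $C_0$, the blocks $T$ and $X$ determine each other, so $\Delta(T\mid C)=\Delta(X\mid C)$. The estimate $C_0+\Gamma(T+G)$ of $X$ has error $\Gamma G$. Hence $F\preceq\Gamma P\Gamma^\top/\theta$ and $\tau\le c/\theta$, where $c=\operatorname{tr}(\Gamma P\Gamma^\top Q)$ does not depend on $\theta$. Lemma 2 and (4) give
$$\Delta(T)\ \ge\ \Delta(T\mid C_0)\ \ge\ (1+\theta)\,\Delta(X\mid C)\ \ge\ -\frac{nc^2(1+\theta)}{4\theta^2}.$$
Let $\theta\to\infty$. ∎

## 6. The outer bound

Since $\hat X$ is a function of $W_\Lambda$, the Gaussian maximum-entropy bound gives
$$h(BX\mid W_\Lambda)\le h\big(B(X-\hat X)\big)\le\tfrac n2\log|2\pi e\,BD_nB^\top|. \tag{5}$$

**Distortion.** Take $B=b^\top$ with $b\neq0$. Proposition 4 with $S=\Lambda$ and (5) give $b^\top M_\Lambda^{-1}b\le b^\top D_nb$. That is,
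$$M_\Lambda^{-1}\preceq D_n. \tag{6}$$

**Rates.** The messages are independent given $X$, so
$$n\sum_{i\in S}R_i^{(n)}\ge H(W_S\mid W_{S^c})=n\sum_{i\in S}r_i+I(X;W_S\mid W_{S^c}).$$
The last term is nonnegative and equals $h(X\mid W_{S^c})-h(X\mid W_\Lambda)$. Proposition 4 and (5), with $B=I$, give
$$\sum_{i\in S}R_i^{(n)}\ge\sum_{i\in S}r_i+\Big[\frac12\log\frac1{|D_n|\,|M_{S^c}|}\Big]^+ . \tag{7}$$

**Limit.** Let $(R_1,\dots,R_L)\in\mathcal R$, and take a sequence of codes achieving it, with parameters $r^{(n)}$. We have $0\le r_i^{(n)}\le R_i^{(n)}$, and the matrices $D_n\succeq0$ have bounded trace. So along a subsequence $r^{(n)}\to r\in[0,\infty)^L$ and $D_n\to D\preceq\Sigma_d$.

By (6), $0\prec M_\Lambda(r)^{-1}\preceq D\preceq\Sigma_d$, so $r$ is feasible. Pass to the limit in (7), and use $|D|\le|\Sigma_d|$ and $x+y^+\ge(x+y)^+$ for $x\ge0$. This gives, for every $S$,
$$\sum_{i\in S}R_i\ge\Big[\sum_{i\in S}r_i+\frac12\log\frac1{|\Sigma_d|\,|M_{S^c}(r)|}\Big]^+ .$$
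Hence $\mathcal R\subseteq\mathcal R^{\rm out}$, and Theorem 1 is proved. ∎

**Remark.** Inequalities (6) and (7) hold for every code at every block length, and (7) has the sharper placement of the positive part found in [6]. The outer bounds of [1, Corollary 1] for the vector and sum distortion criteria follow by taking $\Sigma_d$ to be a limit point of $D_n$. For $K=1$, (6) and (7) are the converse inequalities for the whole rate region of the quadratic Gaussian CEO problem [4, 5].

## References

1. Y. Oohama, "Distributed source coding for correlated memoryless Gaussian sources," arXiv:0908.3982, 2009.
2. Y. Oohama, "Distributed source coding of correlated Gaussian sources," arXiv:1007.4418, 2010.
3. T. Berger, "Multiterminal source coding," in *The Information Theory Approach to Communications*, CISM Courses and Lectures 229, Springer, 1978; S.-Y. Tung, *Multiterminal Source Coding*, Ph.D. thesis, Cornell University, 1978.
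4. Y. Oohama, "Rate-distortion theory for Gaussian multiterminal source coding systems with several side informations at the decoder," *IEEE Trans. Inf. Theory* 51, 2005.
5. V. Prabhakaran, D. Tse and K. Ramchandran, "Rate region of the quadratic Gaussian CEO problem," *Proc. IEEE ISIT*, 2004.
6. E. Ekrem and S. Ulukus, "An outer bound for the vector Gaussian CEO problem," *IEEE Trans. Inf. Theory* 60, 2014; arXiv:1202.0536.
7. J. Wang and J. Chen, "Vector Gaussian multiterminal source coding," *IEEE Trans. Inf. Theory* 60, 2014.
8. Y. Uğur, I. Estella Aguerri and A. Zaidi, "Vector Gaussian CEO problem under logarithmic loss," arXiv:1902.09537; full version arXiv:1811.03933.
9. A. B. Wagner and V. Anantharam, "An improved outer bound for multiterminal source coding," *IEEE Trans. Inf. Theory* 54, 2008.
10. J. Wang, J. Chen and X. Wu, "On the sum rate of Gaussian multiterminal source coding: new proofs and results," *IEEE Trans. Inf. Theory* 56, 2010.
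11. T. A. Courtade, "Strengthening the entropy power inequality," arXiv:1602.03033, 2016.
12. T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Information and Control* 36, 1978.
13. S. Kamath and C. Nair, "The strong data processing constant for sums of i.i.d. random variables," *Proc. IEEE ISIT*, 2015.
14. J. Lehec, "Representation formula for the entropy and functional inequalities," *Ann. Inst. H. Poincaré Probab. Statist.* 49, 2013.
15. E. H. Lieb, "Proof of an entropy conjecture of Wehrl," *Comm. Math. Phys.* 62, 1978.
16. Y. Oohama, "Gaussian multiterminal source coding," *IEEE Trans. Inf. Theory* 43, 1997.
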